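\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\mA}{\mathsf A}
\newcommand{\mR}{\mathsf R}

\begin{document}

\title[The abrupt onset of chaotic scattering]{Dimension, entropy and escape at the abrupt onset of chaotic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the trapped orbits of a planar potential with several circular hilltops as the energy $E$ crosses their common height $E_m$. Bleher, Ott and Grebogi predicted in 1989 that a hyperbolic set appears at once, with transverse dimension of order $1/L$, where $L=\log\frac1{E_m-E}$. Under nondegeneracy conditions we determine exactly when this law holds. For their example $x^2y^2e^{-x^2-y^2}$ we prove that the transition is abrupt and that all itineraries occur, but that the law is false: the dimension is asymptotic to $(\log L)/L$. We also find the asymptotics of the escape rate and the topological entropy for this example.
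\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the orbits trapped between the hills of a planar potential at energies close to the height of the hills. Given a smooth function $V:\R^2\to\R$, let $K_E$ be the union of the bounded orbits of $H(q,p)=\frac12|p|^2+V(q)$ with energy $E$. When $K_E$ is a transitive hyperbolic set, we write
\begin{equation}\label{eq:d}
\dim_H K_E=1+2d(E).
\end{equation}
The number $d(E)$ is the transverse dimension of the stable manifolds of $K_E$. It is what one measures as the fractal dimension of the singularities of a scattering function.

Suppose that the hills have a common height $E_m$. Bleher, Ott and Grebogi \cite{BOG,BGO} proposed a route to chaos which they called the \emph{abrupt bifurcation}. It consists of three predictions. Just above $E_m$ there are no trapped orbits. Just below $E_m$ the set $K_E$ is hyperbolic and its symbolic dynamics is already fully developed. Finally,
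\begin{equation}\label{eq:law}
d(E)\asymp\frac1L \quad\text{as } E\uparrow E_m, \qquad\text{where } L=\log\frac1{|E_m-E|}.
\end{equation}
Their derivation is heuristic and treats well separated circular hills. Their illustration is the four-hill potential
\begin{equation}\label{eq:four}
V(x,y)=x^2y^2e^{-(x^2+y^2)},\qquad E_m=e^{-2},
\end{equation}
which has become a textbook example of chaotic scattering \cite[Chapter 5]{Ott}. Further heuristic and numerical work can be found in \cite{TGO,ML,Z}. To our knowledge, none of the three predictions has been proved for \eqref{eq:four}.

The closest rigorous results concern orbits which shadow connections between hyperbolic equilibria. Turaev and Shilnikov \cite{TS} described such orbits when the leading eigenvalue is simple; see also \cite{BRa}. Bolotin and MacKay \cite{BM} treated equal eigenvalues, which occur at a circular hilltop, provided that the directions of arrival and departure are not orthogonal. A logarithmic law similar to \eqref{eq:law} is known for Coulomb centres at high energy \cite{KK}, and the quantum resonances generated by connections between hilltops are studied in \cite{BFRZ}.

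Two obstacles prevent these methods from settling the question for \eqref{eq:four}. The first is that the hills are not separated, so all bounded orbits at energy $E_m$ have to be found by a global argument. We do this using an exact identity for potentials of product form. The second is that the hilltops form a square, so right-angled turns occur. Whether an orbit can make such a turn is decided by a resonant quartic term of $H$. We show that when it can, the turn expands by a factor of order $L$, whereas other turns expand by a factor of order $e^L$.

These estimates hold for an induced map, with constants independent of $E$. The Bowen formula and the relation between pressure and escape then reduce the problem to finite matrices. We find that \eqref{eq:law} holds if and only if no periodic itinerary consists entirely of right-angled turns. In particular it holds for three small hills at the vertices of an acute triangle. For \eqref{eq:four} the first two predictions are true and the third is false.

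In Section~\ref{sec:setup} we give our conditions on the potential, and in Section~\ref{sec:results} we state the results. Section~\ref{sec:return} constructs the induced map. Section~\ref{sec:known} collects the facts about pressure that we use, and Section~\ref{sec:dim} applies them to the dimension. The examples, including \eqref{eq:four}, are treated in Section~\ref{sec:examples}.

\section{Setup}\label{sec:setup}

Throughout, $\ve=E_m-E$ and $L=\log(1/|\ve|)$. We write $f\asymp g$ if $f/g$ lies between two positive constants, and $f\sim g$ if $f/g\to1$. Implied constants never depend on $\ve$ or on the orbit.

\subsection{Hilltops and connections}

We assume that $V$ is $C^\infty$ and satisfies the following conditions.

\begin{enumerate}
\item[\bf(H1)] \emph{Circular hilltops of equal height:} There are critical points $q_1,\dots,q_n$ of $V$ with $V(q_i)=E_m$ and $D^2V(q_i)=-\lambda^2I$, where $\lambda>0$.
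\item[\bf(H2)] \emph{A transverse network:} The sets $K_E$, for $E$ near $E_m$, lie in a fixed compact set. The set $K_{E_m}$ consists of the equilibria $(q_i,0)$ and finitely many orbits homoclinic or heteroclinic to them. Along each of these orbits the stable and unstable manifolds meet transversally in the energy level.
\end{enumerate}

We call the nonconstant orbits in (H2) \emph{connections}. An orbit and its time reversal are counted separately when they are distinct.

\subsection{Normal form at a hilltop}\label{ssec:nf}

Introduce $a,b\in\R^2$ by $q-q_i=(a+b)/\sqrt{2\lambda}$ and $p=\sqrt{\lambda/2}\,(b-a)$. Then $\dot a=\partial_bH$ and $\dot b=-\partial_aH$, and the quadratic part of $H$ is $-\lambda\,a\cdot b$. The resonant monomials are those with the same degree in $a$ as in $b$. Birkhoff normalization removes all other monomials up to any given order.

We also use the symplectic Sternberg theorem \cite{BLW}: two smooth Hamiltonians which agree to sufficiently high order at a hyperbolic equilibrium are locally related by a $C^3$ symplectic map tangent to the identity. After a change of coordinates tangent to the identity, we therefore have
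\begin{equation}\label{eq:nf}
H=E_m-\lambda\,a\cdot b+\sum_{j\ge2}N_j(a,b)
\end{equation}
near the equilibrium. Here the sum is finite, and $N_j$ is a polynomial homogeneous of degree $j$ in each of $a$ and $b$. We put $Q=N_2$, suppressing the dependence on $i$.

\subsection{Turns and itineraries}

The local stable and unstable manifolds are $\{b=0\}$ and $\{a=0\}$, and the motion on each is radial. So a connection $\gamma$ leaves its first hilltop along a unit vector $\beta_\gamma$ and reaches its last hilltop along a unit vector $\alpha_\gamma$. These vectors are the limits of $(q-q_i)/|q-q_i|$, so both point away from the hilltop. Let $\vf_\gamma$ and $\theta_\gamma$ be the arguments of $\beta_\gamma$ and $\alpha_\gamma$.

A \emph{turn} is a pair $(\gamma,\gamma')$ such that $\gamma'$ starts where $\gamma$ ends. It is \emph{acute}, \emph{right} or \emph{obtuse} according as $\alpha_\gamma\cdot\beta_{\gamma'}$ is positive, zero or negative. For instance, going back the way one came is an acute turn.

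\begin{enumerate}
\item[\bf(H3)] \emph{Nondegenerate right turns:} $Q(\alpha_\gamma,\beta_{\gamma'})\ne0$ for every right turn $(\gamma,\gamma')$.
\end{enumerate}

The \emph{sign} of a right turn is the sign of $Q(\alpha_\gamma,\beta_{\gamma'})$. Acute turns are positive and obtuse turns are negative. Let $\Sigma^\pm$ be the subshift of finite type consisting of the sequences $(\gamma_j)_{j\in\Z}$ in which each $(\gamma_j,\gamma_{j+1})$ is a turn of sign $\pm$. On the set of connections which occur in $\Sigma^+$, let $\mA$ be the $0$--$1$ matrix of acute turns and $\mR$ that of positive right turns. We denote the spectral radius by $\varrho$.

\subsection{The induced map and the escape rate}

Around each equilibrium take the \emph{block} $\{|a|\le\delta,\ |b|\le\delta\}$. By \eqref{eq:nf}, in a block we have
\begin{equation}\label{eq:rates}
\frac d{dt}\log|a|=-\lambda+O(|a||b|),\qquad \frac d{dt}\log|b|=\lambda+O(|a||b|).
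\end{equation}
Fix $\delta$ so small that these error terms are at most $\lambda/2$, the blocks are disjoint, and each connection meets the blocks only in an initial and a final ray. Orbits enter a block through the face $|a|=\delta$ and leave through the face $|b|=\delta$. Let $\Lambda_E$ be the intersection of $K_E$ with the entry faces. Let $f$ be the first return map to $\Lambda_E$, and $\cT$ the return time.

We write $h(E)$ for the topological entropy of the flow on $K_E$. The \emph{escape rate} is
\[
\kappa(E)=-\limsup_{t\to\infty}\frac1t\log m\{z:\text{the orbit of $z$ stays in $\mathcal N$ during }[0,t]\},
\]
where $m$ is Liouville measure on the energy level and $\mathcal N$ is a small neighborhood of $K_E$.

\section{Main results}\label{sec:results}

We first describe the trapped set on both sides of the critical energy.

\begin{theorem}\label{thm:code}
Assume (H1)--(H3). Let $\ve\neq0$ be sufficiently small, and let $\pm$ be its sign. Then $K_E$ is a compact hyperbolic set, each of its orbits meets $\Lambda_E$, and the itinerary map conjugates $f:\Lambda_E\to\Lambda_E$ to the shift on $\Sigma^\pm$. In particular, $K_E$ is empty if and only if $\Sigma^\pm$ is empty.
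\end{theorem}

\begin{proposition}\label{prop:est}
In the setting of Theorem~\ref{thm:code}, let $J$ be the expansion of $f$ along the unstable direction. For a suitable continuous norm, at every point with itinerary $(\gamma_j)$ we have
\[
\begin{array}{lll}
J\asymp e^L, & \cT=L/\lambda+O(1), & \text{if $(\gamma_0,\gamma_1)$ is not a right turn},\\[3pt]
J\asymp L, & \cT=(L+\log L)/(2\lambda)+O(1), & \text{if $(\gamma_0,\gamma_1)$ is a right turn}.
\end{array}
\]
\end{proposition}

The next theorem decides when \eqref{eq:law} holds. Its cases are exhaustive, since the spectral radius of a $0$--$1$ matrix is either $0$ or at least $1$.

\begin{theorem}\label{thm:dim}
Assume (H1)--(H3), and suppose that $\Sigma^+$ is transitive and has positive entropy. As $E\uparrow E_m$, the following hold.
\begin{enumerate}
\item[(a)] If $\varrho(\mR)=0$, then $d(E)\sim\sigma/L$, where $\sigma>0$ solves $\varrho(\mR+e^{-\sigma}\mA)=1$.
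\item[(b)] If $\varrho(\mR)=1$, then $d(E)\sim k(\log L)/L$ for a rational number $k>0$.
\item[(c)] If $\varrho(\mR)>1$, then $d(E)\sim\log\varrho(\mR)/\log L$.
\end{enumerate}
\end{theorem}

Our main application is to product potentials. Let $u\ge0$ be a smooth even function on $\R$ with the following property.

\begin{enumerate}
\item[\bf(U)] $u(0)=0$, $u(1)=1$ and $u''(1)<0$; $u'>0$ on $(0,1)$ and $u'<0$ on $(1,\infty)$; and $uu''\le(u')^2$ on $[0,1]$.
\end{enumerate}

The function $u(x)=x^2e^{1-x^2}$ satisfies (U), since $(u')^2-uu''=2x^2(1+x^2)e^{2-2x^2}$. So the following theorem covers \eqref{eq:four}, with $\lambda=2/e$.

\begin{theorem}\label{thm:four}
Let $V(x,y)=E_m\,u(x)u(y)$, where $E_m>0$ and $u$ satisfies (U). Put $\lambda^2=-E_mu''(1)$.
\begin{enumerate}
\item[(a)] $K_E$ is empty for every $E>E_m$.
\item[(b)] For $E<E_m$ close to $E_m$, the set $K_E$ is hyperbolic. Its orbits correspond bijectively, up to shift, to the bi-infinite sequences of the four hilltops in which consecutive terms differ.
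\item[(c)] As $E\uparrow E_m$,
\[
d(E)=\frac{\log L-2\log\log L+o(1)}L,\qquad
\kappa(E)=\frac{2\lambda\log L+O(1)}L,\qquad
h(E)\sim\frac{2\lambda\log(1/t_*)}L,
\]
where $t_*=0.522\ldots$ is the root of $t^4-t^3+2t^2+t-1$ in $(0,1)$.
\end{enumerate}
In particular $L\,d(E)\to\infty$, so \eqref{eq:law} fails.
\end{theorem}

By contrast, the predicted law is correct for separated circular hills in acute position.

\begin{theorem}\label{thm:three}
Let $q_1,q_2,q_3$ be the vertices of an acute triangle. Let $V(q)=\sum_iv(|q-q_i|^2)$, where $v:[0,\infty)\to[0,1]$ is smooth and convex, $v(0)=1$, and $v$ vanishes on $[r_0^2,\infty)$. If $r_0$ is small enough, then $K_E$ is empty for $E>1$ close to $1$ and hyperbolic for $E<1$ close to $1$. As $E\uparrow1$,
\[
d(E)=\frac{\log2}L+O(L^{-2}).
\]
\end{theorem}

\section{An induced map with uniform estimates: Theorem~\ref{thm:code} and Proposition~\ref{prop:est}}\label{sec:return}

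We describe the motion through a block by a boundary value problem, following Shilnikov \cite{S}. We then join the pieces by a contraction argument of the kind used in \cite{BM}. The additional work is to keep the resonant term, which dominates at a right turn.

\subsection{Passage through a block}

A \emph{passage} is an orbit segment in a block which starts on the entry face at time $0$ and ends on the exit face at time $T$. Put $\alpha=a(0)$ and $\beta=b(T)$, and let $\theta$ and $\vf$ be their arguments. Writing $a\wedge b=a_1b_2-a_2b_1$, we set
\[
\psi=\vf-\theta,\qquad s=e^{-\lambda T},\qquad \tau=sT,\qquad \ell^-=(a\wedge b)(0),\qquad \ell^+=(a\wedge b)(T).
\]
Let $\cE$ be the value of $E_m-H$ on the passage.

\begin{lemma}\label{lem:pass}
There is $s_0>0$ such that for all $\theta,\vf$ and all $s\in(0,s_0]$ there is exactly one passage with these data. The functions $\cE$ and $\ell^\pm$ are smooth in $(\theta,\vf,s)$. With $Q=Q(\alpha,\beta)$, they satisfy
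\begin{align*}
\cE&=s\big(\lambda\delta^2\cos\psi+2\lambda\tau Q+O(s)\big), & \ell^\pm&=O(s),\\
\partial_s\cE&=\lambda\delta^2\cos\psi+4\lambda\tau Q+O(s), & \partial_s\ell^\pm&=\delta^2\sin\psi+O(\tau),\\
\partial_\vf\cE&=-s\big(\lambda\delta^2\sin\psi+O(\tau)\big), & \partial_\vf\ell^\pm&=s\big(\delta^2\cos\psi+O(\tau)\big).
\end{align*}
The last line also holds with $-\partial_\theta$ in place of $\partial_\vf$. Moreover $|b(0)|+|a(T)|=O(s)$.
\end{lemma}

\begin{proof}
Write $a(t)=e^{-\lambda t}A(st)$ and $b(t)=se^{\lambda t}B(st)$. By the homogeneity of the $N_j$, the equations of motion say that $(A,B)$ is an orbit of the Hamiltonian $N^s=\sum_js^{j-2}N_j$ on the time interval $[0,\tau]$. The boundary conditions become
\[
A(0)=\alpha,\qquad B(\tau)=\beta.
\]
For small $\tau$, the contraction principle gives exactly one solution with $|A|,|B|\le2\delta$. For this solution $|a|$ decreases and $|b|$ increases, so it defines a passage.

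Conversely, by \eqref{eq:rates} any passage satisfies $|a||b|\le\delta^2e^{-\lambda T/2}$. Using \eqref{eq:rates} again, $\log|A|$ and $\log|B|$ vary by $O(Te^{-\lambda T/2})$. So $|A|,|B|\le2\delta$ when $s$ is small, which proves uniqueness.

Now regard $s$ and $\tau$ as independent variables near $0$. By the implicit function theorem, $A(\tau)$ and $B(0)$ are smooth functions of $(\theta,\vf,s,\tau)$, and
\[
A(\tau)=\alpha+\tau\,\partial_bQ(\alpha,\beta)+O(\tau^2+s^2).
\]
We have
\[
\cE=\lambda s\,A(\tau)\cdot\beta-s^2N^s(A(\tau),\beta),\qquad \ell^-=s\,\alpha\wedge B(0),\qquad \ell^+=s\,A(\tau)\wedge\beta.
\]
Since $\beta\cdot\partial_bQ=2Q$, this gives $\cE=sF$ and $\ell^\pm=sF^\pm$, where $F$ and $F^\pm$ are smooth in $(\theta,\vf,s,\tau)$ and
\[
F=\lambda\delta^2\cos\psi+(2\lambda\tau-s)Q+O(\tau^2+s^2),\qquad F^\pm|_{\tau=0}=\delta^2\sin\psi.
\]
Finally substitute $\tau=sT$. The estimates follow from $d\tau/ds=T-1/\lambda$, $s\le\tau$ and $\tau^2=O(s)$.
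\end{proof}

Next we eliminate $s$ by fixing the energy. Define the \emph{weight} of a turn to be $w=1/L$ if it is a right turn, and $w=|\ve|$ otherwise.

\begin{lemma}\label{lem:energy}
After decreasing $s_0$, the following holds for all small $\ve\ne0$. Let $(\gamma,\gamma')$ be a turn, and suppose that
\begin{equation}\label{eq:box}
|\theta-\theta_\gamma|\le\sqrt{|\ve|},\qquad |\vf-\vf_{\gamma'}|\le\sqrt{|\ve|}.
\end{equation}
The equation $\cE=\ve$ has a solution $s\in(0,s_0]$ if and only if the turn has the same sign as $\ve$. In that case the solution is unique and smooth in $(\theta,\vf)$, and
\begin{enumerate}
\item[(a)] $s\asymp\sqrt{|\ve|/L}$ for a right turn, and $s\asymp|\ve|$ otherwise;
\item[(b)] all four partial derivatives of the resulting map $(\theta,\vf)\mapsto(\ell^-,\ell^+)$ have absolute value $\asymp w$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a solution with $\partial_s\cE\ne0$, implicit differentiation and Lemma~\ref{lem:pass} show that the derivative of $\ell^\pm$ with respect to $\vf$, at fixed energy, is
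\begin{equation}\label{eq:twist}
s\left(\delta^2\cos\psi+O(\tau)+\frac{\lambda\delta^4\sin^2\psi+O(\tau)}{\partial_s\cE}\right).
\end{equation}
The derivative with respect to $\theta$ has the same form with the opposite sign.

Suppose first that the turn is not right. Then $\cos\psi$ is bounded away from zero. So on $(0,s_0]$ the derivative $\partial_s\cE$ has the sign of the turn, and $|\partial_s\cE|\asymp1$. As $\cE\to0$ when $s\to0$, this gives the sign condition, existence, uniqueness and (a). The expression \eqref{eq:twist} equals $(1+o(1))\,s\delta^2/\cos\psi$, which gives (b).

Now suppose that the turn is right. Then $|\cos\psi|\le2\sqrt{|\ve|}$. By (H3), $Q$ is bounded away from zero and has the sign of the turn. Since $2s\sqrt{|\ve|}\le T^{-1/2}(s^2T+|\ve|)$, Lemma~\ref{lem:pass} gives
\[
\cE=2\lambda Q\,s^2T+O\big(T^{-1/2}(s^2T+|\ve|)\big).
\]
If $s_0$ is small, then $T$ is large. So every solution has $Q\ve>0$ and $s^2T\asymp|\ve|$. It follows that $T\asymp L$, which proves (a). When $Q\ve>0$ and $\ve$ is small, a solution exists by the intermediate value theorem.

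At any solution $\tau\asymp\sqrt{|\ve|L}$, so $\cos\psi=o(\tau)$ and $\partial_s\cE\sim4\lambda\tau Q$. Thus $\cE$ crosses the level $\ve$ in the same direction at every solution, and there can be only one. Finally, \eqref{eq:twist} equals $(1+o(1))\,\delta^4/(4QT)$, which gives (b).
\end{proof}

\subsection{Travel along a connection}

On an entry face we have $\partial_bH=-\lambda a$ at $b=0$. So near $b=0$ the energy determines the component of $b$ along $a$, and $(\theta,\ell^-)$ are coordinates on the intersection of this face with $\{H=E\}$. The symplectic form restricts there to $d\theta\wedge d\ell^-$. In the same way, $(\vf,\ell^+)$ are coordinates on the exit face. When $\ve=0$, the local stable and unstable manifolds are $\{\ell^-=0\}$ and $\{\ell^+=0\}$.

The flow along a connection $\gamma$ defines a map $(\vf,\ell^+)\mapsto(\theta,\ell^-)$, which is $C^2$ in these variables and in $\ve$. For $\ve=0$ it sends $(\vf_\gamma,0)$ to $(\theta_\gamma,0)$. The transversality in (H2) says that
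\begin{equation}\label{eq:trans}
\partial\ell^-/\partial\vf\ne0
\end{equation}
at this point. Hence the graph of the map can be written locally as
\begin{equation}\label{eq:cross}
\vf=\Phi_\gamma(\ell^+,\ell^-,\ve),\qquad \theta=\Theta_\gamma(\ell^+,\ell^-,\ve),
\end{equation}
where $\Phi_\gamma$ and $\Theta_\gamma$ are $C^2$ and take the values $\vf_\gamma$ and $\theta_\gamma$ at the origin.

\subsection{Proofs of Theorem~\ref{thm:code} and Proposition~\ref{prop:est}}

\emph{Step 1: every trapped orbit has an itinerary in $\Sigma^\pm$.}
By (H2), $K_E$ is compact, and every limit point of $K_E$ as $\ve\to0$ belongs to $K_{E_m}$. So for small $\ve$ every orbit in $K_E$ meets a block. There $a\ne0$ and $b\ne0$, because $\ve\ne0$. By \eqref{eq:rates} the orbit leaves the block in both time directions. Its exit point is close to that of some connection, and it follows this connection to the next block. The same holds in backward time.

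The orbit therefore has a bi-infinite itinerary of connections. As $\ve\to0$, its entry and exit points converge uniformly to those of the connections. In particular the supremum $s^*$ of $s$ over all passages in $K_E$ tends to zero.

Since $\ell^\pm=O(s^*)$, equation \eqref{eq:cross} shows that all entry and exit angles are within $O(s^*+|\ve|)$ of the corresponding $\theta_\gamma$ and $\vf_\gamma$. Choose a passage with $s>s^*/2$. If its turn is not right, Lemma~\ref{lem:pass} gives $s=O(|\ve|)$. If its turn is right, then $\cos\psi=O(s+|\ve|)$, so the same lemma and (H3) give $s^2T=O(|\ve|+s^2)$. As $T\to\infty$, in both cases $s^*=o(\sqrt{|\ve|})$. Hence every passage in $K_E$ satisfies \eqref{eq:box}. By Lemma~\ref{lem:energy}, every turn has the sign of $\ve$.

\smallskip
\emph{Step 2: every itinerary occurs exactly once.}
Fix $(\gamma_j)\in\Sigma^\pm$. Consider the complete metric space, with the supremum metric, of sequences $(\theta_j,\vf_j)_{j\in\Z}$ which satisfy \eqref{eq:box} for the turns $(\gamma_j,\gamma_{j+1})$. Lemma~\ref{lem:energy} assigns to each $j$ a passage of energy $E$, and hence numbers $\ell_j^\pm$. By \eqref{eq:cross}, these passages join along the given connections if and only if
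\[
\theta_j=\Theta_{\gamma_j}(\ell^+_{j-1},\ell^-_j,\ve),\qquad \vf_j=\Phi_{\gamma_{j+1}}(\ell^+_j,\ell^-_{j+1},\ve)\qquad\text{for all } j.
\]
By Lemma~\ref{lem:energy}, the right-hand sides are within $O(\sqrt{|\ve|/L})$ of $\theta_{\gamma_j}$ and $\vf_{\gamma_{j+1}}$, and they have Lipschitz constant $O(1/L)$. So they define a contraction of our space into itself. Its unique fixed point gives a bounded orbit. Together with Step 1, this shows that the itinerary map $\Lambda_E\to\Sigma^\pm$ is a bijection. It is continuous and $\Lambda_E$ is compact, so it is a conjugacy.

\smallskip
\emph{Step 3: expansion.}
Take a tangent vector to the entry section at a point of $\Lambda_E$, and suppose that it lies in the cone $|d\theta|\le M|d\ell^-|$. Here $M$ is a constant to be chosen. Let $w$ be the weight of the coming turn. Since $Mw\to0$, Lemma~\ref{lem:energy}(b) shows that the image of the vector on the exit face satisfies
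\[
|d\vf|\asymp|d\ell^-|/w,\qquad |d\ell^+|=O(w|d\vf|).
\]
By \eqref{eq:trans}, its image $(d\tilde\theta,d\tilde\ell^-)$ on the next entry face satisfies $|d\tilde\ell^-|\asymp|d\vf|$ and $|d\tilde\theta|\le C|d\tilde\ell^-|$. The constant $C$ depends only on the maps along the connections, and we take $M=2C$.

The cone field is then strictly invariant, and on it $Df$ multiplies the norm $|d\ell^-|$ by a factor $\asymp1/w$. Since $f$ preserves area, $\Lambda_E$ is hyperbolic, and so is $K_E$. We have also shown that $J\asymp1/w$. Finally, $\cT=\lambda^{-1}\log(1/s)+O(1)$, so the estimates on $\cT$ follow from Lemma~\ref{lem:energy}(a). \qed

\section{Review of known results: pressure on basic sets}\label{sec:known}

Let $\ve>0$ be small and suppose that $\Sigma^+$ is transitive. Since $K_E$ contains all bounded orbits of energy $E$, it is locally maximal. So $\Lambda_E$ is a basic set of a $C^2$ area-preserving surface map. Let $P$ denote topological pressure for $f$ on $\Lambda_E$. We use the following facts.

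\begin{enumerate}
\item[(P1)] (Bowen formula; \cite{MM}, \cite[Chapter 4]{PT}.) The Hausdorff and box dimensions of $\Lambda_E$ along a local unstable manifold equal the unique root $d$ of $P(-d\log J)=0$. The analogous statement holds in the stable direction, and $\dim_H\Lambda_E$ is the sum of the two roots. The roots agree because $f$ preserves area, so $d$ is the number $d(E)$ in \eqref{eq:d}.
\item[(P2)] (Escape and entropy; \cite{BR}, \cite{PP}.) The escape rate is minus the pressure of the flow for the negative unstable expansion rate. In terms of the induced map, $\kappa=\kappa(E)$ and $h=h(E)$ are determined by
\[
P(-\log J+\kappa\cT)=0,\qquad P(-h\cT)=0.
\]
\item[(P3)] (\cite{PP}.) The potential equal to $\log r$ on right turns and to $\log z$ on acute turns has pressure $\log\varrho(r\mR+z\mA)$. Also $|P(\phi_1)-P(\phi_2)|\le\sup|\phi_1-\phi_2|$.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:dim}}\label{sec:dim}

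Write $d=d(E)$, which is positive because $\Sigma^+$ has positive entropy. Proposition~\ref{prop:est}, (P1) and (P3) give
\begin{equation}\label{eq:bowen}
\log\varrho\big(L^{-d}\mR+e^{-dL}\mA\big)=O(d).
\end{equation}
Put $g(z)=\log\varrho(\mR+z\mA)$ and $\nu=d(L-\log L)$. Then \eqref{eq:bowen} becomes
\begin{equation}\label{eq:nu}
g(e^{-\nu})=d\,(\log L+O(1))\sim\nu\,\frac{\log L}L .
\end{equation}
The matrix $\mR+\mA$ is irreducible and $g(1)>0$. In cases (a) and (b) we have $\mA\ne0$, so $g$ is strictly increasing by the Perron--Frobenius theorem.

In case (a), $g(z)\to-\infty$ as $z\to0$, so $\sigma$ is well defined. The right-hand side of \eqref{eq:nu} is positive, which forces $\nu<\sigma$. It therefore tends to zero, and $\nu\to\sigma$. This proves (a).

In cases (b) and (c), $g(z)>0$ for all $z>0$, so \eqref{eq:nu} implies that $\nu\to\infty$. Hence $d\log L\to g(0)$, which proves (c).

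In case (b), $\varrho(\mR+z\mA)$ is a nonconstant algebraic function of $z$ which tends to $1$ as $z\downarrow0$. Its Puiseux expansion gives $g(z)\sim cz^{1/k}$, with $c>0$ and $k>0$ rational. Then \eqref{eq:nu} reads
\begin{equation}\label{eq:lambert}
\nu e^{\nu/k}\sim cL/\log L.
\end{equation}
Taking logarithms gives $\nu\sim k\log L$, and so $\log\nu=\log\log L+\log k+o(1)$. We substitute this into the logarithm of \eqref{eq:lambert}. Since $dL-\nu=d\log L\to0$, we obtain
\begin{equation}\label{eq:second}
dL=k\big(\log L-2\log\log L+\log(c/k)\big)+o(1).
\end{equation}
This proves (b). \qed

\section{Specific potentials: proofs of Theorems~\ref{thm:four} and \ref{thm:three}}\label{sec:examples}

\subsection{Preparatory lemmas and the proof of Theorem~\ref{thm:four}}

By rescaling time we may take $E_m=1$. This changes $L$ by a constant and multiplies $\lambda$, $\kappa$ and $h$ by a common factor, so it does not affect the statement. The hilltops are the four corners of the square $[-1,1]^2$, and (H1) holds. The lines $x=\pm1$, $y=\pm1$ and $y=\pm x$ are invariant. So each side and each diagonal of the square carries one connection in each direction. The next three lemmas are proved in Section~\ref{ssec:lemmas}.

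\begin{lemma}\label{lem:above}
Every bounded orbit of positive energy stays in the square $[-1,1]^2$. There is no bounded orbit with $E>1$.
\end{lemma}

\begin{lemma}\label{lem:critical}
The set $K_1$ consists of the four equilibria and the twelve connections along the sides and diagonals.
\end{lemma}

\begin{lemma}\label{lem:nondeg}
These connections are transverse, and $Q(\alpha_\gamma,\beta_{\gamma'})=\lambda^2/16$ for every right turn $(\gamma,\gamma')$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The lemmas give (a), (H2) and (H3). The angles of the turns are $0$, $\pi/4$ and $\pi/2$, so by Lemma~\ref{lem:nondeg} all turns are positive. Theorem~\ref{thm:code} now gives (b).

An orbit arriving along a side can go back, make a right turn onto the other side, or leave along the diagonal. An orbit arriving along a diagonal can go back or leave along either side. So, on vectors which are constant on the sides and constant on the diagonals, $r\mR+z\mA$ acts as
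\[
M(r,z)=\begin{pmatrix}r+z&z\\2z&z\end{pmatrix}.
\]
For $r,z>0$ the positive eigenvector of $M(r,z)$ lifts to a positive eigenvector of $r\mR+z\mA$, so the two matrices have the same spectral radius. In particular,
\[
\varrho(\mR+z\mA)=\tfrac12\big(1+2z+\sqrt{1+8z^2}\big)=1+z+O(z^2).
\]
We are therefore in case (b) of Theorem~\ref{thm:dim} with $k=c=1$, and \eqref{eq:second} gives the formula for $d(E)$.

For the other two formulas, note that $\varrho(M(r,z))=1$ implies $r,z<1$ and
\begin{equation}\label{eq:rz}
1-r=\frac{z(1+z)}{1-z}.
\end{equation}
By (P2), (P3) and Proposition~\ref{prop:est}, there is a solution of \eqref{eq:rz} with
\[
\log r=-\log L+\kappa\,\frac{L+\log L}{2\lambda}+O(1+\kappa),\qquad \log z=-L+\kappa\,\frac L\lambda+O(1+\kappa).
\]
Since $\kappa\ge0$ and $r<1$, we get $\kappa=O((\log L)/L)$. Hence $z\to0$, and so $r\to1$ by \eqref{eq:rz}. This gives $\kappa L=2\lambda\log L+O(1)$.

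In the same way, there is a solution of \eqref{eq:rz} with
\[
\log r=-h\Big(\frac{L+\log L}{2\lambda}+O(1)\Big),\qquad \log z=-h\Big(\frac L\lambda+O(1)\Big).
\]
Thus $z=r^{2+o(1)}$. By \eqref{eq:rz}, $r$ cannot accumulate at $0$ or $1$, and any limit point $t$ satisfies $1-t=t^2(1+t^2)/(1-t^2)$. The left side is decreasing on $(0,1)$ and the right side is increasing, so the only solution is $t_*$. Hence $r\to t_*$, which gives the formula for $h(E)$.
\end{proof}

\begin{remark}
The orbits which never make a right turn form a basic set. Since $\varrho(M(0,1))=1+\sqrt2$, its transverse dimension is asymptotic to $\log(1+\sqrt2)/L$, in agreement with \eqref{eq:law}. The correction comes from orbits which circle the square many times. It grows very slowly. By \eqref{eq:lambert} we have $L\,d(E)=W(L/\log L)+o(1)$, where $W$ is the Lambert function, and this main term only moves from about $1.05$ to about $1.46$ as $\ve$ goes from $10^{-2}$ to $10^{-8}$.
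\end{remark}

\subsection{Proofs of the lemmas}\label{ssec:lemmas}

The equations of motion are
\[
\ddot x=-u'(x)u(y),\qquad \ddot y=-u(x)u'(y).
\]
Along an orbit put $X=1-u(x)$ and $Y=1-u(y)$, which lie in $[0,1]$. Define
\[
G_1=X-\tfrac12\dot x^2,\qquad G_2=Y-\tfrac12\dot y^2.
\]
Differentiation and conservation of energy give
\begin{equation}\label{eq:G}
\dot G_1=Y\dot X,\qquad \dot G_2=X\dot Y,\qquad \tfrac12\dot y^2=E-1+G_1+Y(1-X).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:above}]
Suppose that a bounded orbit has $x(t_0)>1$. Reversing time if necessary, assume $\dot x(t_0)\ge0$. Then $x$ is convex and nondecreasing for $t\ge t_0$, so it is constant. This forces $u(y)\equiv0$, hence $y\equiv0$ and $E=0$. By symmetry, bounded orbits of positive energy stay in the square.

We claim that $G_1\ge0$ along such an orbit. Suppose that $G_1(t_0)<0$, so that $\dot x(t_0)\ne0$. By reflection and time reversal we may assume that $x(t_0)\ge0$ and $\dot x(t_0)>0$. As long as $\dot x>0$ we have $\dot X\le0$. So $G_1\le G_1(t_0)$ by \eqref{eq:G}, and $\frac12\dot x^2=X-G_1\ge|G_1(t_0)|$. Thus $\dot x$ stays bounded away from zero and the orbit leaves the square. This contradiction proves the claim.

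Now \eqref{eq:G} gives $\frac12\dot y^2\ge E-1$ at all times. For $E>1$ this is impossible on a bounded orbit.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:critical}]
Consider a bounded orbit with $E=1$, and suppose that $\dot y(t_0)=0$. Since $G_1\ge0$, equation \eqref{eq:G} gives $G_1=0$ and $Y(1-X)=0$ at $t_0$. If $Y(t_0)>0$, then $x(t_0)=0$ and $\dot x(t_0)^2=2$. But then $\dot G_1=Y\dot X<0$ just after $t_0$, contradicting $G_1\ge0$. So $y(t_0)=\pm1$, and $y$ is constant. The same argument applies to $x$.

Thus each coordinate is either constantly $\pm1$ or has nowhere vanishing derivative. In particular $(x,y)$ converges as $t\to\pm\infty$. The velocity tends to zero because the acceleration is bounded, so the limits are corners. If one coordinate is constant, the orbit is an equilibrium or runs along a side. Otherwise we may assume that $x$ and $y$ both increase from $-1$ to $1$. Then $X,Y,G_1,G_2\to0$ as $t\to\pm\infty$. We suppose that $x\not\equiv y$ and derive a contradiction. Since the diagonal is invariant, all zeros of $x-y$ are simple.

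\smallskip
\emph{Case 1: $x-y$ vanishes at some time $t_1$.}
Using the symmetry $(x,y,t)\mapsto(-x,-y,-t)$, assume that $x(t_1)\le0$. Let $(t_0,t_1)$, with $t_0\ge-\infty$, be the maximal interval ending at $t_1$ on which $x\ne y$. Exchanging the coordinates if necessary, we have $y<x<0$ there. So $Y<X$ and $\dot X,\dot Y>0$ on this interval. The function
\[
Z=G_1-G_2-\tfrac12(X^2-Y^2)
\]
therefore satisfies $\dot Z=(Y-X)(\dot X+\dot Y)<0$ there. At a zero of $x-y$ we have $Z=\frac12(\dot y^2-\dot x^2)$. Hence $Z(t_1)>0$. On the other hand $Z(t_0)<0$ if $t_0$ is finite, and $Z(-\infty)=0$. This contradicts $\dot Z<0$.

\smallskip
\emph{Case 2: $x-y$ never vanishes.}
Say $y<x$. Write $y=\chi(x)$, where $\chi$ is increasing and $\chi(x)<x$. By \eqref{eq:G},
\[
0=\int_{-\infty}^\infty Y\dot X\,dt=\int_{-1}^1u(\chi(x))u'(x)\,dx=\int_0^1\big[u(\chi(x))-u(\chi(-x))\big]u'(x)\,dx.
\]
For $0<x<1$ we have $\chi(-x)<-x$ and $\chi(-x)<\chi(x)<x$. So $|\chi(x)|<|\chi(-x)|$, and the last integrand is negative. This is again a contradiction.
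\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nondeg}]
A vector tangent to both the stable and the unstable manifold gives a solution of the variational equation which tends to zero as $t\to\pm\infty$. Along an invariant line this equation splits into tangential and normal parts. The normal part is $\ddot\zeta=c(t)\zeta$, where
\[
c=\lambda^2u(x)\ \text{ on } y=\pm1,\qquad c=u'(x)^2-u(x)u''(x)\ \text{ on } y=\pm x,
\]
and symmetrically on $x=\pm1$. By (U) we have $c\ge0$ in each case. So $\zeta^2$ is convex, and hence $\zeta\equiv0$. The decaying tangential solutions are the multiples of the velocity. Thus the two tangent planes meet only in the flow direction, which is transversality in the three-dimensional energy level.

To compute $Q$, use the coordinates $\xi_1=1-|x|$ and $\xi_2=1-|y|$ at a corner. Put $U(\xi)=1-u(1-\xi)=\frac12\lambda^2\xi^2+O(\xi^3)$. Then
\[
H-1=\sum_{i=1,2}\big(\tfrac12p_i^2-U(\xi_i)\big)+U(\xi_1)U(\xi_2).
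\]
Normalize the two terms of the sum separately up to order four. Each becomes $-\lambda a_ib_i+c_0a_i^2b_i^2$ plus terms of order at least five. The coupling term becomes $\frac{\lambda^2}{16}(a_1+b_1)^2(a_2+b_2)^2$ plus terms of order at least five. No cubic terms remain, so further normalization leaves the resonant quartic terms unchanged. Therefore
\[
Q=c_0(a_1^2b_1^2+a_2^2b_2^2)+\frac{\lambda^2}{16}\big(a_1^2b_2^2+4a_1a_2b_1b_2+a_2^2b_1^2\big).
\]
At a right turn, $\alpha_\gamma$ and $\beta_{\gamma'}$ are the two coordinate vectors in some order, so $Q=\lambda^2/16$.
\end{proof}

\subsection{Separated hills: the proof of Theorem~\ref{thm:three}}

Condition (H1) holds with $\lambda^2=-2v'(0)>0$. The motion is free outside the three discs of radius $r_0$, so bounded orbits of positive energy stay in their convex hull.

Consider a single hill at energy $1$, and put $R(r)=r\sqrt{2(1-v(r^2))}$. Since $1-v$ is concave, nondecreasing and zero at $0$, we have $1\le d\log R/d\log r\le2$. An orbit with angular momentum $\ell>0$ is scattered to infinity, and sweeps out the polar angle
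\[
2\int_\ell^\infty\frac{d\log r}{d\log R}\,\frac{\ell\,dR}{R\sqrt{R^2-\ell^2}}\in[\pi/2,\pi].
\]
So it is deflected by at most $\pi/2$. The case $\ell<0$ is symmetric, and an incoming orbit with $\ell=0$ converges to the hilltop.

Now return to the three hills. A bounded orbit which enters and then leaves one disc must come from another disc and go on to another disc. Since the triangle is acute, for small $r_0$ this requires a deflection greater than $\pi/2$, which is impossible at energy $1$. Hence $K_1$ consists of the three equilibria and the six straight connections. Between two discs, the unstable and stable manifolds are pencils of lines through two different points, so they are transverse. This proves (H2).

All turns are acute. So (H3) is vacuous, $\Sigma^-$ is empty, $\mR=0$, and $\mA$ is irreducible with $\varrho(\mA)=2$. Theorem~\ref{thm:code} gives the statements about $K_E$. Equation \eqref{eq:bowen} becomes $\log2-dL=O(d)$, which gives the formula for $d(E)$. \qed

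\end{document}
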